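\documentclass[nofootinbib,a4paper,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Fault-tolerant continuous-variable quantum computation on two-node GKP states:\\ a squeezing of $-4$ dB is sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much squeezing is needed for fault-tolerant quantum computation with Gottesman--Kitaev--Preskill (GKP) states, in the usual model where finite squeezing acts as Gaussian displacement noise. We consider a scheme in which GKP Bell pairs are joined by a six-mode homodyne measurement built on the edges of a tetrahedron. The scheme is passive and contains no SUM transformations. We prove that it allows scalable universal computation at a squeezing of $-4$ dB. Heralding is confined to units of fixed, although very large, size, and the computation is never restarted. The hybrid scheme on two-node clusters requires $-19.25$ dB, and the best published estimate known to us, which is numerical and also uses heralding, is $-7.8$ dB. For a static array of the same measurements without any postselection, we prove that $-9.73$ dB suffices for topological error correction.
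\end{abstract}
\maketitle

\section{Introduction}

In optical quantum computation with continuous variables, entangling operations and measurements are deterministic. The price is that every oscillator is only finitely squeezed, so its quadratures carry random displacements. The Gottesman--Kitaev--Preskill (GKP) code \cite{GKP} turns these displacements into qubit errors, which can be corrected if the squeezing is strong enough. This paper is about how strong it must be.

Menicucci \cite{Menicucci} showed that $-20.5$ dB is sufficient. Korolev and Golubeva \cite{KG} lowered this value to $-19.25$ dB with a hybrid scheme on two-node clusters, and they included the noise of the SUM transformation used for correction. Both estimates require an error probability of $10^{-6}$ per gate.

Other works optimize the outer qubit code as well and estimate the threshold by Monte Carlo simulation. Without postselection, static networks of beam splitters reach $-10.1$ dB \cite{Tzitrin}, and $-9.75$ dB with a better decoder \cite{Aurora}. Surface-GKP circuits reach $-9.9$ dB \cite{Noh}, and about $-9.35$ dB in a recent study \cite{Yan}. Postselection during the preparation of resource states gives $-9.8$ dB \cite{Fukui18}, about $-8$ dB \cite{Fukui23}, and $-7.8$ dB \cite{Yamasaki}. The last value is the best published one that we know for this noise model.

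The passive schemes of \cite{Tzitrin,Aurora,Walshe25} join GKP Bell pairs by GHZ measurements. Such a measurement distributes the noise unevenly. On four modes, one outcome collects the noise of all four, and its error exponent is half that of a two-mode Bell measurement. We introduce a passive measurement of six modes in which every elementary error has the full exponent of the Bell measurement.

Our purpose is to derive the squeezing that this measurement requires. The main result, obtained in Sec.~\ref{sec:universal}, is that $-4$ dB suffices for scalable universal computation. The tolerated noise variance is 33 times that of \cite{KG} and 2.4 times that of \cite{Yamasaki}. The authors of \cite{KG} set aside postselected schemes because they are not deterministic. In our scheme only units of fixed size are heralded, each gets a fixed number of attempts, and a failure is treated as an ordinary fault. In Sec.~\ref{sec:static} we also treat the case with no heralding at all. No simulation is used anywhere.

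Several ingredients come from earlier work. The preparation of GKP Bell pairs on a beam splitter is from \cite{Walshe20}. At the qubit level, our array is the six-ring fusion network \cite{Bartolucci,Bombin} with the roles of states and measurements exchanged. Path counting for topological codes goes back to \cite{Dennis}, and its postselected form and the link to the Ising model without disorder appear in \cite{Fujii16,English}. Preparing resource states by postselected encoded computation is Knill's idea \cite{Knill}. Star-shaped states were used to overcome probabilistic gates in \cite{FT,Li}. Our contributions are the optical measurement, its exact reduction to independent qubit errors, and the control of the output noise that leads to $-4$ dB.

\section{Resource for the computation: noisy GKP states}

Let $[\hat x,\hat y]=i$. In the ideal square GKP code both quadratures take values in $\sqrt\pi\,\mathbb Z$, and the Pauli operators are $Z=e^{i\sqrt\pi\hat x}$ and $X=e^{-i\sqrt\pi\hat y}$. A phase shift by $\pi/2$ is the Hadamard gate. Our sources emit the single-mode states
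\begin{equation}
|\overline0\rangle,\qquad |\overline+\rangle,\qquad
|\overline H\rangle=\cos\tfrac\pi8|\overline0\rangle+\sin\tfrac\pi8|\overline1\rangle,\qquad
|\varnothing\rangle=\sum_{n\in\mathbb Z}|n\sqrt{2\pi}\rangle_x .
\end{equation}
We use the standard model of finite squeezing. Each quadrature of each emitted state receives an independent Gaussian shift of variance $\sigma^2$, and the squeezing in decibels is $10\lg(2\sigma^2)$. This variance is denoted $\langle\delta\hat y_s^2\rangle$ in \cite{KG}. Beam splitters, phase shifters, displacements, switches, delay lines, homodyne detectors and classical control are ideal. There are no other elements, so the SUM noise studied in \cite{KG} does not arise.

A balanced beam splitter maps $|\varnothing\rangle|\varnothing\rangle$ to the comb $x_{1,2}=\sqrt\pi(n\pm m)$, which is the Bell pair $|\overline{00}\rangle+|\overline{11}\rangle$ \cite{Walshe20}. Up to a phase shift, this is a two-node cluster state. Passive transformations preserve the distribution of the shifts, so the two halves again carry independent shifts of variance $\sigma^2$.

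We will use the abbreviation
\begin{equation}
w=e^{-\pi/(4\sigma^2)} .
\end{equation}
A flip that occurs with probability $p$ has \emph{bias} $1-2p$ and \emph{odds} $p/(1-p)$. Biases multiply when independent flips are combined.

For a connected plane graph $G$ with a qubit on each edge, a \emph{vertex operator} is the product of $Z$ over the edges at a vertex. A \emph{face operator} is the product of $X$ around a face. These operators form a complete commuting set, and we denote their common $+1$ eigenstate by $|G\rangle$.

\section{Optical implementation of the tetrahedral measurement}

\subsection{The measurement scheme}

Label six modes by the edges of a tetrahedron. Orient the edges arbitrarily and the faces coherently. Let $\partial$ and $\partial'$ be the signed $4\times6$ vertex--edge and face--edge incidence matrices. They satisfy
\begin{equation}\label{inc}
\partial'\partial^T=0,\qquad \partial\partial^T=\partial'\partial'^T=4I-E,
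\end{equation}
where $E$ is the matrix of ones. Their row spaces are therefore orthogonal three-dimensional subspaces of $\mathbb R^6$.

Take an interferometer whose real orthogonal matrix has three rows in the first subspace and three in the second. Measure $\hat x$ on the first three outputs and $\hat y$ on the other three. We call this device a \emph{station}. It measures $\partial\hat x$ and $\partial'\hat y$, where $\hat x$ and $\hat y$ now denote the vectors of input quadratures.

On noisy GKP qubits the first reading is
\begin{equation}
\partial x/\sqrt\pi=q+\xi,\qquad q\in A_3=\Big\{q\in\mathbb Z^4:\sum_vq_v=0\Big\}.
\end{equation}
Here $(-1)^{q_v}$ is the value of the vertex operator at $v$. By Eq.~(\ref{inc}), the noise $\xi$ is an isotropic Gaussian vector in the hyperplane $\sum_v\xi_v=0$, with variance $4\sigma^2/\pi$ in each direction. Its density is proportional to $w^{|\xi|^2/2}$. The shortest nonzero vectors of $A_3$ are the twelve \emph{roots} $e_v-e_{v'}$, two for each edge.

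The second reading gives the face operators, with independent noise of the same distribution. The vertex and face operators form a complete set, so the readings reveal nothing further about the six qubits. The tetrahedron is self-dual, and all statements below about vertices and $X$ flips also hold for faces and $Z$ flips.

\subsection{The heralded measurement}\label{sec:station}

Whenever heralding is used we set
\begin{equation}\label{point}
2\sigma^2=10^{-0.4},\qquad w=0.019338\ldots
\end{equation}
Better sources can be brought to this point by adding random displacements.

Round each reading to the nearest point $\tilde q\in A_3$, and accept only if both readings are within a distance $\delta$ of the lattice. Acceptance depends on the noise alone. As $\delta\to0$, the distribution of the error $n=\tilde q-q$ in accepted runs tends to one proportional to $w^{|n|^2/2}$.

The vertices with $n_v$ odd form a set of size 0, 2 or 4, and their distribution is invariant under permutations. It is therefore fixed by the two averages $\chi_1=\langle(-1)^{n_1}\rangle$ and $\chi_2=\langle(-1)^{n_1+n_2}\rangle$. The lattice has 12 roots, 6 vectors of type $(1,1,-1,-1)$ and 24 of type $\pm(2,-1,-1,0)$. In the limit $\delta\to0$ this gives
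\begin{align}
\chi_1&=\frac{1-6w^2+\dots}{1+12w+6w^2+24w^3+\dots}=0.8082\pm0.0002,\\
\chi_2&=\frac{1-4w+6w^2-8w^3+\dots}{1+12w+6w^2+24w^3+\dots}=0.7492\pm0.0002 .
\end{align}
At most $(2\sqrt{2j}+1)^3$ vectors have $|n|^2=2j$, so each omitted sum is below $5\cdot10^{-5}$ in absolute value. We can thus fix $\delta>0$ so that
\begin{equation}\label{chi}
\chi_2>\lambda^4,\qquad \chi_1>\chi_2^{3/4},\qquad\text{where }\lambda=0.93 .
\end{equation}
Indeed, $\lambda^4<0.7481$ and $\chi_2^{3/4}<0.806$.

Independent $X$ flips of bias $\lambda$ on the six edges would give $(\chi_1,\chi_2)=(\lambda^3,\lambda^4)$. We reach this distribution by adding classical noise to the reported values. First, for each edge independently, flip the values at both of its ends with bias $\lambda\chi_2^{-1/4}$. Then flip all four values together with bias $\chi_2^{3/4}/\chi_1$, which does not affect the second average. Both biases are below one by Eq.~(\ref{chi}).

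Thus, \emph{at $-4$ dB an accepted station is exactly equivalent to an ideal measurement of the vertex and face operators, preceded by independent $X$ and $Z$ flips of bias $0.93$ on each input.}

\section{Estimation of the error probability and the squeezing limit}

Place a station in every unit cube of the lattice $\mathbb Z^3$. Call a site even or odd according to the sum of its coordinates. The four even corners of a cube span a tetrahedron. Its six edges are diagonals of the six square sides of the cube, and its four faces correspond to the odd corners. For each square shared by two cubes, send the two halves of a Bell pair to the corresponding inputs.

At an even site, multiply the vertex operators of the surrounding stations. The result is a product of operators $Z\otimes Z$ on Bell pairs, so it equals $+1$. Odd sites give the same kind of check for the face operators. The even sites and the tetrahedron edges form the face-centered cubic lattice. Each site has 12 neighbors and lies in 8 tetrahedra, and each bond lies in 2 tetrahedra.

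\subsection{Error correction without postselection}\label{sec:static}

Consider a periodic $L\times L\times L$ array with even $L\ge4$, and keep all readings. The vector $q$ of true values of all stations lies in the lattice
\begin{equation}
\Lambda=\Big\{q\in\bigoplus_TA_3:\ \sum_{T\ni v}q_{T,v}\text{ is even at each even site }v\Big\},
\end{equation}
where $T$ runs over the tetrahedra. The decoder returns the point $\tilde q\in\Lambda$ closest to $q+\xi$. Each variable occurs in two constraints and the cost is separable and convex, so this is a general matching problem \cite{EJ}.

Put $n=\tilde q-q$. In each tetrahedron, write $n$ as a sum of roots with no cancellation in any coordinate. The corresponding edges have even degree at every site. As usual for topological codes, a logical error means that they form a homologically nontrivial cycle modulo 2. In that case they contain a noncontractible self-avoiding cycle, whose length $\ell$ is at least $L$.

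Let $a$ be the sum of the roots on this cycle. Then $a\in\Lambda$, and $a\cdot(n-a)\ge0$ because there is no cancellation. Optimality of $\tilde q$ gives $|\xi-n|^2\le|\xi-n+a|^2$, and hence
\begin{equation}
2a\cdot\xi\ge2a\cdot n-|a|^2\ge|a|^2 .
\end{equation}
For a fixed $a$, the Gaussian tail bound limits the probability of this event to $w^{|a|^2/8}$.

Two roots of the cycle overlap only if they are consecutive and lie in the same tetrahedron, and then their scalar product is $+1$. Each step therefore costs a factor $w^{1/4}$, or $w^{1/2}$ if it stays in the tetrahedron of the previous step. Of the 24 tetrahedron edges at a site, two lead back to the previous site. Two more stay in the same tetrahedron, and their sign is forced. The other 20 allow two signs each. Summing over starting sites of both parities, we get
\begin{equation}
P_{err}\le48\,w^{1/4}L^3\,\frac{\kappa^{L-1}}{1-\kappa},\qquad \kappa=40w^{1/4}+2w^{1/2},
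\end{equation}
provided $\kappa<1$. For $2\sigma^2=10^{-0.973}$ we have $w^{1/4}<0.024966$ and $\kappa<0.9999$.

Thus, \emph{at $-9.73$ dB the logical error of the static array decays exponentially with $L$, without postselection or switching.} This proved bound is at the level of the Monte Carlo threshold of \cite{Aurora}. It does not reach the numerical estimate of \cite{Yan}.

\subsection{Heralded preparation of the states $|G\rangle$}\label{sec:planar}

We return to the value (\ref{point}) and to heralded stations. Define \emph{standard noise} as independent $X$ and $Z$ flips of bias
\begin{equation}
b=0.71
\end{equation}
on each GKP qubit, followed by independent Gaussian shifts of variance $\sigma^2$. Call a state \emph{available} if the following holds for every $\epsilon>0$. Some finite optical circuit heralds success with positive probability, and its output is then a mixture with weight at least $1-\epsilon$ on this state with standard noise.

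Let $G$ be a connected plane graph without loops or bridges. Its medial graph has one crossing on each edge of $G$. It divides the plane into black regions, one for each vertex, and white regions, one for each face. Draw the medial graph on one side of a large cube, using horizontal and vertical lattice segments, so that the black quadrants at every crossing lie to the northeast and southwest. The outer white region covers the rest of the surface.

Dilate the cube and the drawing by a large even factor $R$, and shift the drawing by $(1/2,1/2)$. Each crossing is now the center of a unit square whose southwest corner is even. We call these squares \emph{ports}. Among the other squares, those met by a horizontal segment are black, and those met only by a vertical segment are white. The rest take the color of their region.

Fill the cube with stations and Bell pairs. Feed $|\overline+\rangle$ into each black boundary square and $|\overline0\rangle$ into each white one. Feed one half of a Bell pair into each port, and keep the other half as an output.

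The even corners of the squares of one black region form a \emph{terminal}. The odd corners of the squares of one white region also form a terminal. All other sites are \emph{free}. In surface coordinates $(i,j)$, the two even terminals near the port $[0,1]^2$ are the even sites of the quadrants
\begin{equation}\label{AB}
A=\{i\le0,\ j\le1\},\qquad B=\{i\ge1,\ j\ge0\}.
\end{equation}
A quarter turn about the port exchanges black with white and even with odd. The odd terminals therefore have the same local geometry.

Every boundary square at a free even site is white, so the ideal product of vertex operators there is $+1$. Now multiply these products over a whole even terminal. Each of its black squares contributes $Z$ twice, and only the adjacent ports remain. Through the Bell pairs, the result equals the corresponding vertex operator of $G$ on the outputs. Odd terminals give the face operators in the same way.

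We accept if all stations accept and the reported product is $+1$ at every free site and on every terminal. Before conditioning, the output qubits are maximally mixed, so all sets of ideal terminal values are equally likely. The condition on the terminals therefore does not bias the flips. The output is $|G\rangle$ with a Pauli error. Its syndrome at a terminal is the parity of the number of flipped edge ends in that terminal, conditioned on even parity at all free sites. The even and odd syndromes are independent.

Appendix~\ref{app:ind} shows that, as $R\to\infty$, this syndrome distribution tends to that of independent flips on the outputs with a common bias $b_\infty$. Appendix~\ref{app:bound} shows that $b_\infty>0.711$. Additional random flips lower the bias to exactly $b$. The Gaussian shifts of the outputs are independent of all readings. There are finitely many syndromes, so convergence gives the required mixture.

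Thus, \emph{$|G\rangle$ is available for every such graph $G$.}

\subsection{Measurements of encoded qubits}\label{sec:codes}

We use the Shor code with $M$ groups of $k$ qubits. Within a group all operators $Z$ are equal, and all groups have the same value of $X^{\otimes k}$. This common value is the logical $X$. The logical $Z$ is the product of one $Z$ from each group. As in two-way entanglement purification \cite{GL}, we take $M$ exponential in $k$. Two choices are needed.

\emph{Fusion qubits} have $M=\lceil2.5^k\rceil$. Take two such blocks with standard noise, and measure $\hat x_1-\hat x_2$ and $\hat y_1+\hat y_2$ on each pair of corresponding modes. Each reading has noise variance $2\sigma^2$. Accept only readings in a narrow window around $\sqrt\pi\,\mathbb Z$. As the window shrinks, the bias of the rounding error tends to
\begin{equation}\label{bell}
\frac{\sum_n(-1)^nw^{n^2}}{\sum_nw^{n^2}}>0.925 .
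\end{equation}
The physical values of $Z\otimes Z$ and $X\otimes X$ then have independent errors of bias $c>0.92\,b^2>0.46$, and hence of odds below $0.37$.

Accept only if these values satisfy all the constraints of the code. The logical $Z\otimes Z$ can be wrong only if all $k$ values in some group are wrong. The logical $X\otimes X$ is wrong only if all $M$ group products are wrong. Therefore
\begin{equation}
P_{err}\le M\,0.37^k+\Big(\frac{1-c^k}{1+c^k}\Big)^M\le2\cdot0.925^k+\exp(-2\cdot1.15^k).
\end{equation}
We call this heralded logical Bell measurement a \emph{fusion}. Its acceptance probability is positive and does not depend on the encoded state.

\emph{Readout qubits} have $M=4^k$. At the time of preparation, we merge each group into one mode, as in the breeding of grid states \cite{WT}. An interferometer separates the symmetric mode of the group, and $\hat x$ is measured on the other $k-1$ modes. This gives all differences $x_i-x_1$. We accept if each lies in a narrow window around $2\sqrt\pi\,\mathbb Z$.

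A later homodyne measurement of the remaining mode gives either $x_1$ or $\sum_iy_i$, as we choose. Both commute with the measured differences. The only effect of merging on the logical statistics is therefore to condition the noise in $x$.

In units of $\sqrt\pi$ and modulo 2, the total $x$ shift of one mode has a density proportional to
\begin{equation}
f(s)=\sum_{n\ \rm even}w^{2(s-n)^2}+\frac{1-b}{1+b}\sum_{n\ \rm odd}w^{2(s-n)^2},\qquad \frac{1-b}{1+b}<0.17 .
\end{equation}
As the window shrinks, the density of the common shift of a group becomes proportional to $f^k$. We have
\begin{align}
f(s)&\le w^{0.5}+0.17\,w^{0.32}+0.001<0.19 &&(0.5\le|s|\le0.6),\\
f(s)&\le w^{0.72}+0.17+0.001<0.23 &&(0.6\le|s|\le1).
\end{align}
Also, $\int_{-1}^1f^k\,ds\ge\int_{-1}^1w^{2ks^2}ds\ge{\rm const}/\sqrt k$. To read the logical $Z$, round $x_1/\sqrt\pi$ in each group and add the parities. For a sufficiently narrow window,
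\begin{equation}
P_{err,Z}\le{\rm const}\cdot\sqrt k\,(4\cdot0.23)^k={\rm const}\cdot\sqrt k\;0.92^k .
\end{equation}

To read the logical $X$, add the numbers $\cos(\sqrt\pi\sum_iy_i)$ of all groups and take the sign. Given the logical value $\pm1$, these numbers are independent and have mean $\pm(be^{-\pi\sigma^2/2})^k$. Since $b^2e^{-\pi\sigma^2}>0.269$, Hoeffding's inequality gives
\begin{equation}
P_{err,X}\le\exp\big[-(4\cdot0.269)^k/2\big]\le\exp(-1.07^k/2).
\end{equation}

All three error probabilities vanish as $k\to\infty$. Thus, \emph{fusion qubits admit an arbitrarily accurate heralded Bell measurement. Readout qubits, once prepared, admit an arbitrarily accurate deterministic measurement of $X$ or $Z$.}

\subsection{Preparation of non-stabilizer states}\label{sec:magic}

Replacing an edge of $G$ by $M$ parallel paths of length $k$ encodes its qubit in the Shor code and keeps the graph planar. By Sec.~\ref{sec:planar}, the following states are available.
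\begin{enumerate}
\item A GHZ state of three fusion qubits, obtained from a triangle.
\item A Bell pair of a fusion qubit and an unencoded qubit, obtained from a cycle of two edges.
\item A Bell pair of two fusion qubits with a logical Hadamard gate on one of them. To obtain it, encode one edge of the two-edge cycle as above. Replace the other by a chain of $M$ bundles of $k$ parallel edges, and shift the phases of these modes by $\pi/2$. The shift preserves standard noise.
\end{enumerate}

A fusion with the trivial outcome contracts two tensor indices. The GHZ and Hadamard tensors generate $|+\rangle$, $\langle+|$, the Hadamard gate and CZ, while Pauli gates are displacements. We can therefore run any fixed postselected real Clifford circuit on fusion qubits, with an arbitrarily small probability of a fault.

Next, measure $\hat x+\hat y$ on the unencoded half of state 2, with a narrow window. Equation~(\ref{bell}) applies again, so the fusion qubit is left in a known eigenstate of $Y$, up to a flip of positive bias. The operator $Y\otimes Y$ can be measured by a real Clifford circuit. Postselecting many copies on agreement makes the flip arbitrarily rare. Gate teleportation then supplies the phase gate, and with it all Clifford gates.

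Now prepare state 2 with $|\overline H\rangle$ fed into the unencoded port in place of a Bell half. This is equivalent to projecting that output qubit onto $|H\rangle$ after its flips. The shifts of the input are already counted in the station noise. The fusion qubit acquires the Bloch vector $(r,0,r)$ with
\begin{equation}
r=b/\sqrt2>0.502 .
\end{equation}
Reichardt \cite{Reichardt} showed that postselected decoding of the Steane code maps $r$ to $r^3(7+8r^4)/(1+14r^4)$, and that iteration converges to $|H\rangle$ whenever $r>1/2$. Each iterate is a mixture of $|H\rangle$ and the orthogonal state.

Finally, fusing each output of a circuit with a fresh copy of state 2 transfers it to an unencoded qubit with independent standard noise. To reach a given $\epsilon$, we fix the distillation circuit first, then the purity of the $Y$ states, then $k$, and then $R$. Each accuracy is thereby chosen after the acceptance probabilities that could amplify its error.

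Thus, \emph{every state obtained by a Clifford circuit from copies of $|0\rangle$ and $|H\rangle$ is available.}

\subsection{Universal computation}\label{sec:universal}

So far the success probability falls rapidly with the size of the state. We now show that states of a fixed size are enough.

We use the threshold theorem for local stochastic noise \cite{AGP}, transferred to one-way computation as in \cite{AL}. A circuit with $n$ locations can be simulated to error $\epsilon'$ on a graph state of bounded degree with $n\,{\rm polylog}(n/\epsilon')$ vertices, by adaptive measurements of $X$, $Y$, $Z$ and $(X\pm Y)/\sqrt2$. It suffices that any $m$ given vertices are all affected by faults with probability at most $p_0^m$, where $p_0>0$ is a constant.

Represent each vertex by a star-shaped graph state. Its center is a readout qubit. Each arm is a path from the center through an inner readout qubit to an outer qubit. Measuring the inner qubit in $Z$ detaches the arm. Measuring it in $X$ makes the outer qubit a copy of the center in the computational basis, up to a known flip. There are two kinds of arms.

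For each neighboring vertex, the star has $N$ \emph{link arms}, whose outer qubits are fusion qubits. At one end of each link these qubits carry a Hadamard gate. We attempt all $N$ fusions of a link. For the first accepted one, we measure both inner qubits in $X$, and we detach all the other arms of the link. The fusion projects copies of the two centers onto $\sum_{z,z'}(-1)^{zz'}|zz'\rangle$, up to known Pauli operators. This applies CZ to the centers, up to known operators $Z$.

The star also has two \emph{rotation arms}. Their outer qubits are readout qubits that carry the gate ${\rm diag}(1,e^{i\theta})$, with $\theta=\pi/4$ and $\theta=\pi/2$. Measuring both qubits of such an arm in $X$ rotates the center by $\pm\theta$ with a known sign, up to a known $Z$. The rotations by $\pm\pi/2$ differ only by $Z$, and they can correct the sign of $\pm\pi/4$. By using or detaching these arms, we can measure the center deterministically in any of the required bases.

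An encoded star is obtained by a Clifford circuit from copies of $|0\rangle$ and one $|H\rangle$, so it is available. Given $\epsilon>0$, choose the following in order.
\begin{enumerate}
\item The fusion code, so that an accepted fusion errs with probability below $\epsilon$.
\item The number $N$, so that all fusions of a link are rejected with probability below $\epsilon$.
\item The readout code and its window, so that the total readout error of a star is below $\epsilon$.
\item The preparation circuit, so that an accepted star is faulty with probability below $\epsilon$ even after conditioning on the merging step.
\item The number of parallel attempts per star, so that all of them fail with probability below $\epsilon$.
\end{enumerate}

Count each of these events as a fault. They are governed by independent noise variables attached to the individual stars, and each affects only a center and its neighbors. Any $m$ vertices contain $\Omega(m)$ vertices so far apart that their faults are independent. The hypothesis of the threshold theorem therefore holds for a sufficiently small constant $\epsilon$. In particular, the level $10^{-6}$ used in \cite{Menicucci,KG} can be reached. None of the five choices depends on the computation. We arrive at the main result.

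\emph{If $2\sigma^2\le10^{-0.4}$, that is, at a squeezing of $-4$ dB or stronger, every quantum circuit with $n$ locations can be simulated to error $\epsilon'$ using $n\,{\rm polylog}(n/\epsilon')$ noisy single-mode GKP states, passive optics, homodyne detection and feed-forward. The result is not conditioned on any measurement outcome.}

\section{Conclusion}

We have analyzed computation on two-node GKP states joined by tetrahedral homodyne measurements. With heralded units of fixed size, universal fault-tolerant computation is possible at $-4$ dB, compared with $-19.25$ dB in \cite{KG} and $-7.8$ dB in \cite{Yamasaki}. Without postselection, the same array provably corrects errors at $-9.73$ dB.

The result extends to inefficient detection. After rescaling, a homodyne detector of efficiency $\eta$ adds Gaussian noise of variance $(1-\eta)/(2\eta)$. In a passive circuit this noise can be moved to the sources \cite{Tzitrin}. The sufficient condition becomes
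\begin{equation}
2\sigma^2+\frac{1-\eta}{\eta}\le10^{-0.4}.
\end{equation}
For example, sources at $-10$ dB tolerate a uniform total loss of $22\%$.

The value $-4$ dB is a statement of principle. The constant overhead of our construction is far beyond practical use, storage and switching are assumed ideal, and finite squeezing is modeled by Gaussian shifts. We also do not claim that this value is optimal. At $0$ dB all inputs have nonnegative Wigner functions, which is the regime of classical simulation \cite{ME}. The interval between $0$ and $-4$ dB remains open.

\appendix

\section{Independence of the errors at the ports}\label{app:ind}

By symmetry it is enough to treat the even sites. By Sec.~\ref{sec:station}, each edge of each tetrahedron is flipped independently with odds $u$. We put
\begin{equation}
u=\tanh K=\frac{1-\lambda}{1+\lambda}=0.036269\ldots,\qquad
t=\tanh2K=\frac{1-\lambda^2}{1+\lambda^2}=0.072443\ldots
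\end{equation}
Divide the even terminals into two classes, with unions $U$ and $U'$. Define
\begin{equation}
\mathcal Z(\tau,\tau')=\sum_s\exp\Big(K\sum_{vv'}s_vs_{v'}\Big).
\end{equation}
The inner sum runs over the edges of all tetrahedra. The spins are $s_v=\pm1$ at free sites, $s_v=\tau$ on $U$ and $s_v=\tau'$ on $U'$. This is a ferromagnetic Ising model with coupling $2K$ on interior bonds and $K$ on surface bonds.

For spins $\pm1$, we have $e^{Kss'}\propto1+uss'$. Expanding the product and summing over the free spins selects the flip patterns that are even at every free site. The conditional bias of the total syndrome on $U$ is therefore $\mathcal Z(-1,1)/\mathcal Z(1,1)$. Since $\mathcal Z(\tau,\tau')=\mathcal Z(-\tau,-\tau')$,
\begin{equation}\label{int}
\ln\frac{\mathcal Z(1,1)}{\mathcal Z(-1,1)}=\frac12\int_{-1}^1\!\!\int_{-1}^1\partial_\tau\partial_{\tau'}\ln\mathcal Z\;d\tau\,d\tau',
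\qquad
\partial_\tau\partial_{\tau'}\ln\mathcal Z=K\nu+K^2\sum_{e,e'}{\rm Cov}(s_e,s_{e'}).
\end{equation}
Here $\nu$ is the number of edges from $U$ to $U'$. The edges $e$ and $e'$ lead from $U$ and $U'$, respectively, to free sites, and $s_e$, $s_{e'}$ are the spins at those sites.

We use strong spatial mixing \cite{Weitz,MS}. Consider a ferromagnetic Ising model on a graph of maximum degree $\Delta$, with arbitrary external fields. Suppose the hyperbolic tangent of each coupling is at most $t$ and $(\Delta-1)t<1$. Then fixing spins at distance at least $\ell$ from a site changes the distribution of its spin by at most ${\rm const}\cdot[(\Delta-1)t]^\ell$.

In our case $\Delta=12$ and $11t<0.8$, and the terminals act as external fields. The covariances in Eq.~(\ref{int}) therefore decay exponentially with distance, uniformly in $\tau$, $\tau'$ and $R$. Near a port, each covariance converges to its value in the half-space with the two terminals (\ref{AB}).

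The sets $U$ and $U'$ are separated by a distance of order $R$, except near the ports that join them. The polynomially many distant pairs contribute $o(1)$. Near such a port, the distance between a point of $A$ and a point of $B$ grows linearly with their distances from the port. By dominated convergence, each of these ports contributes the same limit to Eq.~(\ref{int}), which we denote by $2J$. Hence
\begin{equation}
\lim_{R\to\infty}\frac{\mathcal Z(-1,1)}{\mathcal Z(1,1)}=b_\infty^{\,m},\qquad b_\infty=e^{-2J},
\end{equation}
where $m$ is the number of edges of $G$ between the two classes. Independent flips of bias $b_\infty$ on the edges of $G$ give the same value for every $U$. These values are all the Fourier coefficients of the syndrome distribution, so they determine it.

\section{Estimation of the error at a port}\label{app:bound}

Apply Eq.~(\ref{int}) to growing boxes in the half-space $z\ge0$ that contain only the terminals $A$ and $B$. It shows that $\rho=\tanh J$ is the limit of the correlation $\langle s_As_B\rangle$, with each terminal contracted to one spin.

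Fisher's inequality \cite{Fisher} bounds a two-point function of a zero-field Ising ferromagnet by a sum over the self-avoiding paths between the two points. Each bond of a path is weighted by the hyperbolic tangent of its coupling. Here the weight is $u$ in the surface $z=0$ and $t$ elsewhere.

Let $g(v)$ be the total weight of the walks from the origin to $v$ that stay in the half-space and never reverse a step. Since $11t<1$, these sums converge and have exponential tails. A walk with surface displacement $d=(d_1,d_2)$ has
\begin{equation}
N(d)=|B\cap(A+d)|=\big\lfloor (d_1)_+(d_2+2)_+/2\big\rfloor
\end{equation}
translates that start in $A$ and end in $B$, where $(x)_+=\max(x,0)$. Thus $\rho\le\sum_dN(d)g(d)$.

The function $g$ is invariant under the eight symmetries of the square. Let $i\ge j$ be the absolute values of the coordinates of $d$. They have equal parity. The sum of $N$ over the eight images of $d$ equals $2i$ for $j=0$ and $(5i-1)/2$ for $j=1$, and it is at most $ij+i+j$ for $j\ge2$. In each case it is at most $i^2+j^2$. We may therefore replace $N(d)$ by $|d|^2/8$.

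After this replacement, the twelve walks of two surface steps contribute $8u^2$. Their true contribution to Fisher's sum is $4u^2$. Indeed, the middle site must be free, so it is $(0,2)$ or $(1,-1)$, and each of these lies on two such paths. Consequently,
\begin{equation}\label{rho}
\rho\le\frac14\sum_dd_1^2\,g(d)-4u^2 .
\end{equation}

It remains to compute the second moment. Let $g_{v'v}$ be the weight of the walks whose last step is $v'\to v$, and let $t_{vv'}$ be the weight of that bond. Then $g_{v'v}=t_{vv'}[g(v')-g_{vv'}]$ and $g(v)=\delta_{v,0}+\sum_{v'}g_{v'v}$. Eliminating the directed weights gives
\begin{equation}
\Big(1+\sum_{v'}\frac{t_{vv'}^2}{1-t_{vv'}^2}\Big)g(v)-\sum_{v'}\frac{t_{vv'}}{1-t_{vv'}^2}\,g(v')=\delta_{v,0}.
\end{equation}
Put $\alpha=t/(1-t^2)$, $\alpha_s=u/(1-u^2)$ and $\gamma=\cos\theta$. Define $\hat g_z(\gamma)=\sum_dg(d,z)\cos(\theta d_1)$. The steps within a layer are $(\pm1,\pm1)$, and the steps to an adjacent layer are $(\pm1,0)$ and $(0,\pm1)$. The equations become
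\begin{align}
&D\hat g_z=h(\hat g_{z-1}+\hat g_{z+1})\quad(z\ge1),\qquad D=1+12t\alpha-4\alpha\gamma,\qquad h=2\alpha(1+\gamma),\\
&(1+4t\alpha+4u\alpha_s-4\alpha_s\gamma)\,\hat g_0-h\hat g_1=1 .
\end{align}
The decaying solution has $h\hat g_1=S\hat g_0$ and $\hat g_0=1/P$, where
\begin{equation}
S=\frac{D-\sqrt{D^2-4h^2}}2,\qquad P=1+4t\alpha+4u\alpha_s-4\alpha_s\gamma-S .
\end{equation}
Differentiating the identity $S(D-S)=h^2$, we obtain
\begin{equation}
\sum_dd_1^2\,g(d)=\frac{d\hat g_0}{d\gamma}\bigg|_{\gamma=1}
=\frac1{P^2}\left[4\alpha_s+\frac{4\alpha(h+S)}{\sqrt{D^2-4h^2}}\right]_{\gamma=1}.
\end{equation}
For $\lambda=0.93$ and $\gamma=1$ the values, to five decimal places, are
\begin{align*}
4\alpha=h&=0.29130, & 4\alpha_s&=0.14527, & D&=0.77201,\\
\sqrt{D^2-4h^2}&=0.50652, & S&=0.13274, & P&=0.74836 .
\end{align*}
The second moment is therefore below $0.695$. Since $4u^2>0.00526$, Eq.~(\ref{rho}) gives $\rho<0.1685$, and
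\begin{equation}
b_\infty=\frac{1-\rho}{1+\rho}>0.711 .
\end{equation}

\end{document}
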